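\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Fundamental group of simple $C^*$-algebras and divisibility in $K_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give a short proof of the theorem of Nawata and Watatani that each
countable subgroup of $\mathbb{R}_+^{\times}$ is the fundamental group of
uncountably many separable simple nonnuclear unital $C^*$-algebras with unique
trace. An elementary divisibility argument in a group ring takes the place of
Popa's factors of type $II_1$. The same proof gives $AF$-algebras with any
prescribed countable fundamental group.
\end{abstract}

\section{Introduction}
The fundamental group of a factor of type $II_1$, which goes back to Murray and
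von Neumann \cite{MN}, records the amplifications that are isomorphic to the
factor itself. Connes \cite{Co} found the first factors for which it is
countable, and Popa \cite{Po} obtained every countable subgroup of
$\mathbb{R}_+^{\times}$ by his deformation/rigidity theory. For a simple unital
$C^*$-algebra $A$ with a unique normalized trace $\tau$, Nawata and Watatani
\cite{NW1} defined the analogous group
$$
\mathcal{F}(A)=\{\tau\otimes Tr(q)\ |\ n\geq 1,\ q\in M_n(A)
\text{ a projection},\ qM_n(A)q\cong A\},
$$
where $Tr$ is the unnormalized trace of $M_n(\mathbb{C})$.

In Theorem 3.4 of \cite{NW2} they proved that every countable subgroup $G$ of
$\mathbb{R}_+^{\times}$ equals $\mathcal{F}(A)$ for uncountably many separable
nonnuclear algebras $A$ of this kind. They start from Popa's factor with
fundamental group $G$ and build a weakly dense subalgebra by iterating lemmas of
Blackadar \cite{Bla} and Phillips \cite{Phi}. The essential inclusion
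$\mathcal{F}(A)\subset G$ is then inherited from Popa's theorem.

In this paper we prove their theorem without von Neumann algebras. We write down
an additive group $E$ between the group rings $\mathbb{Z}[G]$ and
$\mathbb{Q}[G]$ in which every element with two or more terms is divisible by a
prime that does not divide the unit. An automorphism of $E$ must therefore send
the unit to a single term, and this gives $\mathcal{F}(A)\subset G$ when
$K_0(A)=E$. The results that we quote, all stated in Section 2, are classical
facts on $AF$-algebras, corners, tensor products and the one algebra
$C_r^*(\mathbb{F}_2)$. The latter serves only to make the examples nonnuclear.

The passage from a dimension group to an $AF$-algebra $B$ and then to
$B\otimes C_r^*(\mathbb{F}_2)$ is taken from Theorem 3.14 of \cite{NW1}, which
treats the groups of positive units of countable subrings of $\mathbb{R}$.
Matui and Katsura used dimension groups with infinitesimals to realize the cyclic
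groups generated by prime powers, see Example 3.12 of \cite{NW2}. The closest
algebraic precedent is due to Braun \cite{Bra}. For a subgroup $H$ of
$\mathbb{Q}_+^{\times}$ he constructed a dimension group whose order
automorphisms multiply the order unit exactly by the elements of $H$, by applying
Corner's realization theorem \cite{Cor} to $\mathbb{Z}[H]$. He does not treat
irrational numbers or uniqueness of the state. We use the same ring, but neither
his theorem nor Corner's.

Our proof also realizes every countable $G$ by $AF$-algebras. This answers the
question on nuclear examples in Remark 3.7 of \cite{NW2}, to which we know of no
earlier answer.

\section{Dimension groups and tensor products}
We collect the standard material. A trace means a tracial state, $\otimes$ is the
minimal tensor product, and $AF$-algebras are separable. A trace $\tau$ on $A$
induces $\tau_*:K_0(A)\rightarrow\mathbb{R}$ with
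$\tau_*([q]_0)=\tau\otimes Tr(q)$. We use the following facts.

\begin{enumerate}
\item[(A)] (Effros, Handelman and Shen \cite{EHS}; see Chapter IV of \cite{Da}.)
Let $(E,E_+,u)$ be a countable unperforated ordered abelian group with Riesz
interpolation and order unit $u$. Then it is isomorphic to
$(K_0(B),K_0(B)_+,[1]_0)$ for a unital $AF$-algebra $B$. The algebra $B$ is simple
if every nonzero element of $E_+$ is an order unit, and $\tau\mapsto\tau_*$ is a
bijection from the traces of $B$ onto the states of $(E,E_+,u)$.
\item[(B)] (Elliott \cite{El}.) Two unital $AF$-algebras with isomorphic triples
$(K_0,(K_0)_+,[1]_0)$ are isomorphic.
\item[(C)] (Morita invariance; see \cite{Bro}.) If $A$ is simple and unital and
$q\in M_n(A)$ is a nonzero projection, then the inclusion of $qM_n(A)q$ in
$M_n(A)$ induces an order isomorphism $K_0(qM_n(A)q)\rightarrow K_0(A)$. It takes
the class of the unit to $[q]_0$.
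\item[(D)] The algebra $C_r^*(\mathbb{F}_2)$ is simple with unique trace
(Powers \cite{Pow}) and is not nuclear (Takesaki \cite{Ta}). Its $K_0$-group is
infinite cyclic with generator $[1]_0$ (Pimsner and Voiculescu \cite{PV}).
The minimal tensor product of two simple $C^*$-algebras is simple \cite{Ta}.
\end{enumerate}

The next two propositions are well known. We include their proofs.

\begin{pro}\label{pro:AF}
Let $E$ be a countable torsion-free abelian group,
$\sigma:E\rightarrow\mathbb{R}$ an additive map with dense range, and $u\in E$ an
element with $\sigma(u)=1$. Put $E_+=\{x\in E\ |\ \sigma(x)>0\}\cup\{0\}$.
Then there is a simple unital $AF$-algebra $B$ with a unique trace $\tau$ such
that $(K_0(B),K_0(B)_+,[1]_0)=(E,E_+,u)$ and $\tau_*=\sigma$.
\end{pro}
\begin{proof}
The order is unperforated since $E$ is torsion-free, and every nonzero positive
element is an order unit. Let $x_1,x_2\leq y_1,y_2$. If some $x_i$ equals some
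$y_j$, then this element interpolates. Otherwise
$\max_i\sigma(x_i)<\min_j\sigma(y_j)$, and density gives an interpolating element.
Let $f$ be a state and $x\in E$. If $m/n>\sigma(x)$ with $m,n\in\mathbb{Z}$ and
$n>0$, then $nx\leq mu$, so that $f(x)\leq m/n$. Hence $f\leq\sigma$, and
replacing $x$ by $-x$ gives $f=\sigma$. Now apply (A).
\end{proof}

\begin{pro}\label{pro:tensor}
Let $B$ be a simple unital $AF$-algebra with a unique trace $\tau$. Then
$A=B\otimes C_r^*(\mathbb{F}_2)$ is separable, simple, unital and nonnuclear, and
has a unique trace. The embedding $b\mapsto b\otimes 1$ induces a group
isomorphism $K_0(B)\rightarrow K_0(A)$, and
$\mathcal{F}(B)\subset\mathcal{F}(A)$.
\end{pro}
\begin{proof}
Write $C=C_r^*(\mathbb{F}_2)$, with trace $\tau_C$. By (D), $A$ is simple, and it
is not nuclear because $\tau\otimes id$ is a conditional expectation onto $C$.
If $\rho$ is a trace on $A$ and $c\in C$ is positive, then
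$b\mapsto\rho(b\otimes c)$ is a positive tracial functional on $B$. Hence
$\rho(b\otimes c)=\tau(b)\rho(1\otimes c)=\tau(b)\tau_C(c)$, and
$\tau\otimes\tau_C$ is the only trace. The map
$K_0(D)\rightarrow K_0(D\otimes C)$ is bijective for finite-dimensional $D$ by
(D), and hence for $D=B$ by continuity of $K_0$. Finally,
$qM_n(B)q\cong B$ implies $(q\otimes 1)M_n(A)(q\otimes 1)\cong A$.
\end{proof}

\section{Examples from group rings}
Fix a countable subgroup $G$ of $\mathbb{R}_+^{\times}$. Let $\mathbb{Q}[G]$ be
the abstract group ring, with basis $\{e_g\}_{g\in G}$ and product
$e_ge_h=e_{gh}$. Put $R=\mathbb{Z}[G]$ and $u=e_1$. We call an element of a group
ring {\it mixed} if it has at least two nonzero coefficients.

The following lemma is the heart of the proof. Controlling the endomorphisms of a
group between $R$ and $\mathbb{Q}R$ by divisibility at separate primes is a
classical device, see Zassenhaus \cite{Za} and Dugas and G\"obel \cite{DG}.
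The fact that mixed elements are not invertible goes back to Higman \cite{Hi}.
We have to locate only the image of $u$ under an automorphism, and this keeps the
argument short.

\begin{lem}\label{lem:key}
Let $S$ be a set of primes that omits infinitely many primes. Then there is an
$R$-submodule $E$ of $\mathbb{Q}[G]$ containing $R$ such that
\begin{enumerate}
\item for a prime $p$, we have $u\in pE$ if and only if $p\in S$;
\item every automorphism of the additive group $E$ maps $u$ to $\pm e_g$ for some
$g\in G$.
\end{enumerate}
\end{lem}
\begin{proof}
List the mixed elements of $R$ as $b_1,b_2,\dots$, each of them infinitely often.
(The list is empty if $G=\{1\}$.) Choose primes $p_1<p_2<\cdots$ outside $S$ such
that $p_k$ divides no nonzero coefficient of $b_k$. Put $a_{p_k}=b_k$, put $a_p=u$
for $p\in S$, and put $a_p=0$ for all other primes $p$. Define
$$
E=R+\sum_{p\ \mathrm{prime}}\frac{a_p}{p}\,R\ \subset\ \mathbb{Q}[G].
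$$
Observe that all coefficients of elements of $E$ have squarefree denominators.

(1) If $p\in S$, then $u=a_p\in pE$. Conversely, let $u=px$ with $x\in E$.
Clearing the denominators other than $p$, we find an integer $m$ prime to $p$ with
$mx\in R+p^{-1}a_pR$. Then $mu\in pR+a_pR$, so $a_p$ is invertible in
$R/pR=(\mathbb{Z}/p\mathbb{Z})[G]$. A mixed element $a$ of this ring is not
invertible. Indeed, let $b\neq 0$, and let $s<t$ and $s'\leq t'$ be the least and
greatest numbers in the supports of $a$ and of $b$. Then $ab$ has nonzero
coefficients at the two distinct numbers $ss'$ and $tt'$. For a prime $p$ outside
$S$ the image of $a_p$ in $R/pR$ is zero or mixed. Therefore $p\in S$.

(2) Let $\alpha$ be an automorphism of $E$, and suppose that $x=\alpha(u)$ is
mixed. Take $m\geq 1$ with $mx\in R$. Since $mx$ occurs infinitely often in the
list, $mx=a_p$ for a prime $p\notin S$ that does not divide $m$. Both $mx$ and
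$px$ lie in $pE$, so $x\in pE$. Hence $u=\alpha^{-1}(x)\in pE$, contrary to (1).

Thus $\alpha(u)=ce_g$ with $g\in G$ and $c\in\mathbb{Q}\setminus\{0\}$. The
automorphism $\beta(y)=e_{g^{-1}}\alpha(y)$ of $E$ extends to a
$\mathbb{Q}$-linear automorphism of $\mathbb{Q}[G]$, and $\beta(u)=cu$. Hence
$c^{2}u=\beta^{2}(u)$ and $c^{-2}u=\beta^{-2}(u)$ belong to $E$. So $c^2$ and
$c^{-2}$ both have squarefree denominators, which forces $c=\pm1$.
\end{proof}

\begin{thm}\label{thm:main}
For every countable subgroup $G$ of $\mathbb{R}_+^{\times}$ there are continuum
many pairwise nonisomorphic separable simple nonnuclear unital $C^*$-algebras $A$
with unique trace and $\mathcal{F}(A)=G$. There are also continuum many pairwise
nonisomorphic simple unital $AF$-algebras $B$ with unique trace and
$\mathcal{F}(B)=G$.
\end{thm}
\begin{proof}
Let $S$ be an infinite set of primes that omits infinitely many primes, and take
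$E$ from Lemma \ref{lem:key}. It is countable and torsion-free. Define
$$
\sigma:E\rightarrow\mathbb{R},\qquad
\sigma\Big(\sum_{g}c_ge_g\Big)=\sum_{g}c_g\,g .
$$
Then $\sigma(u)=1$, and $\sigma(E)$ is dense because it contains $1/p$ for all
$p\in S$. Let $B$ be the $AF$-algebra of Proposition \ref{pro:AF} and put
$A=B\otimes C_r^*(\mathbb{F}_2)$. By Proposition \ref{pro:tensor}, $A$ is a
separable simple nonnuclear unital $C^*$-algebra with unique trace, and we may
identify $K_0(A)=K_0(B)=E$ as groups. For both algebras the unit has class $u$
and the trace induces $\sigma$. We claim that
$$
G\subset\mathcal{F}(B)\subset\mathcal{F}(A)\subset G .
$$
The middle inclusion is part of Proposition \ref{pro:tensor}.

Let $g\in G$. Since $e_g\in E_+$, there is a projection $q\in M_n(B)$ with
$[q]_0=e_g$. We have $\sigma(e_gx)=g\sigma(x)$, so multiplication by $e_g$ is an
isomorphism of $(E,E_+,u)$ onto $(E,E_+,e_g)$. By (B) and (C),
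$B\cong qM_n(B)q$. Hence $g=\sigma([q]_0)\in\mathcal{F}(B)$.

Let $q\in M_n(A)$ be a projection with $A\cong qM_n(A)q$. By (C), this isomorphism
induces an automorphism of $E$ that maps $u$ to $[q]_0$. Lemma \ref{lem:key} (2)
gives $[q]_0=\pm e_g$ for some $g\in G$. The trace of $q$ is thus $\pm g$, and
being positive it is $g$. This proves the claim.

Finally, by Lemma \ref{lem:key} (1), $S$ is the set of primes that divide $[1]_0$
in $K_0(A)$, and likewise in $K_0(B)$. So the isomorphism class of either algebra
determines $S$, and there are continuum many choices of $S$.
\end{proof}

\begin{rem}
Each of the two families meets continuum many Morita equivalence classes, which
recovers Remark 3.5 of \cite{NW2}. Indeed, suppose that the algebra built from
$S'$ is Morita equivalent to the one built from $S$. Their $K_0$-groups are then
isomorphic, so $S'$ is the set of prime divisors of some element of the countable
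group $E$ attached to $S$. For a given $S$ this leaves countably many $S'$.
\end{rem}

\begin{rem}
The method of \cite{NW2} has by-products beyond its main theorem. It can make
$\tau_*$ an order isomorphism onto its range, and it gives algebras with the same
Elliott invariant and different fundamental groups. We do not reprove these
statements. In our examples the fundamental group is read off from $K_0$, and
$\tau_*$ has a kernel in general.
\end{rem}

\begin{ex}
Let $G=\{9^n\ |\ n\in\mathbb{Z}\}$, the group of Matui's example. Then $E$ is a
group of Laurent polynomials in $X=e_9$, and $\sigma$ is evaluation at $X=9$. The
range $\sigma(E)$ is a module over $\mathbb{Z}[1/9]=\mathbb{Z}[1/3]$, so
$3\sigma(E)=\sigma(E)$ and the range of the trace cannot exclude $3$ from the
fundamental group. The group $E$ does exclude it, because its automorphisms move
$u$ only to the elements $\pm X^n$.
\end{ex}

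\end{document}
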